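\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Char}{char}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\mf}{\mathfrak{m}}

\begin{document}

\title{Finitely Generated Normal Subgroups of Absolute Galois Groups}
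\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{12E30, 12F10, 12G05, 12J10, 20E18}
\keywords{absolute Galois groups, elasticity, henselian valuations, Milnor K-theory, anabelian geometry}

\begin{abstract}
Let $K$ be a field whose absolute Galois group is not virtually projective.
We show that if this group has a non-trivial finitely generated closed normal subgroup of infinite index, then $K$ is t-henselian.
If moreover $K$ has finite transcendence degree, or the index is divisible by $q^\infty$ for some prime $q$, then $K$ is henselian.
As a consequence, we determine which discretely valued fields have an elastic absolute Galois group; all sub-$p$-adic fields do.
\end{abstract}

\maketitle

\section{Introduction}

Absolute anabelian geometry starts by separating the geometric part of a fundamental group from its arithmetic part.
If $X$ is a geometrically connected variety over a field $K$ of characteristic $0$, its geometric fundamental group is a finitely generated normal subgroup of $\pi_1(X)$, and the quotient is the absolute Galois group $G_K$.
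One recognizes it as the largest such subgroup as soon as $G_K$ has no non-trivial finitely generated normal subgroup of its own.
Following Mochizuki \cite{Moc12}, a profinite group is called {\bf elastic} if every finitely generated normal subgroup of an open subgroup is either trivial or open.\footnote{Subgroups of profinite groups are always closed, and generation is meant topologically.}
One is thus led to ask which absolute Galois groups are elastic.

So far this question has been answered for special classes of fields.
Elasticity is classical for Hilbertian fields (see \cite{FJ08} \S 16.11), and Mochizuki \cite{Moc12} proved it for finite extensions of $\Q_p$.
Minamide and Tsujimura \cite{MT22} extended the latter result to all henselian discretely valued fields of positive residue characteristic; see \cite{MST} for a variant with subnormal subgroups.
Each of these results starts from a field whose arithmetic is well understood.
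Some related properties of $G_K$ are known more widely: slimness for all subfields of fraction fields of Noetherian local domains of mixed characteristic \cite{MT22}, and ab-faithfulness for all discretely valued fields of mixed characteristic \cite{Yam26}.

For {\bf arbitrary} fields, certain other normal subgroups are known to come from valuations.
Engler and Koenigsmann \cite{EK98} treat abelian normal subgroups of maximal pro-$\ell$ Galois groups.
Koenigsmann \cite{Koe05} shows that if $G_K$ is a direct product of two groups whose orders are not coprime, then $K$ is henselian.
Recently Pstr\k{a}gowski \cite{Pst26} described all finitely generated maximal pro-$\ell$ Galois groups of fields containing $\mu_\ell$ in terms of valuations.
In the question of elasticity, however, $G_K$ need not be finitely generated, and the normal subgroup need not be abelian, or a direct factor, or visible in any pro-$\ell$ quotient of $G_K$.

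In this paper we take up the question for arbitrary fields.
We show that elasticity can fail only if $G_K$ is virtually projective, or if $K$ is henselian in the topological sense of Prestel and Ziegler.

\subsection{Overview}

There are two evident sources of non-elastic absolute Galois groups.
The first is inertia: the absolute Galois group of $\Q((t))$ has a normal subgroup $\widehat\Z$.
The second is projectivity.
Every projective profinite group is the absolute Galois group of a pseudo algebraically closed (PAC) field \cite{FJ08}, and the product of a free pro-$2$ group with a free pro-$3$ group is projective.
Our task is to start from a finitely generated normal subgroup $N$ of infinite index in $G_K$, where $G_K$ is not virtually projective, and to construct a valuation.

Since $N$ is finitely generated, its fixed field has only finitely many $\ell$-th power classes, and so the infinite group $G_K/N$ cannot act on them faithfully.
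This leads to a cyclic extension $E|F$ whose Galois group $\langle\sigma\rangle$ acts trivially on $E^\times/\ell$, together with elements $a \in F^\times$, $b \in E^\times$ whose symbol $\{a,b\}$ is non-zero modulo $\ell$.
That the Steinberg relation can force a valuation to exist is the principle behind the theory of {\bf rigid elements} \cite{War81}, \cite{AEJ87}, \cite{Koe95}.
In our situation there may be no rigid elements.
Nor need $E^\times/\ell$ be finite, so the Ramsey-theoretic argument of \cite{Pst26} does not apply directly.
We read the Steinberg relation as a statement about {\bf linear maps} instead: for all $x \in E^\times$,
\[ \{a,\, x - a\,\sigma x\} = \{a,x\} \pmod{\ell}. \]
Thus the function $x \mapsto \{a,x\}$ is invariant under a large subgroup of $\GL_F(E)$.
This subgroup contains transvections, and their parameters form a module over a certain subring of $F$.
If $\sigma$ fixes no non-trivial valuation, this subring is all of $F$, and the function must vanish.

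This yields a valuation with non-trivial decomposition group, and it remains to show that it is henselian.
If it were not, two of its conjugates would stay undecomposed in cyclic extensions of large prime-power degree.
By approximation this makes the first cohomology of an open subgroup of $N$ too large.

\subsection{Notation}

For a field $K$ we denote by $K^s$ a separable closure and put $G_K = \Gal(K^s|K)$.
Orders and indices of profinite groups are supernatural numbers.
A profinite group is {\bf small} if it has only finitely many open subgroups of each index.
Finitely generated groups are small, and both properties pass to open subgroups.
For a prime $q$ we write $H^i_q(K) = H^i(G_K,\Z/q)$.

Valuations are Krull valuations, taken up to equivalence.
The valuation ring, its maximal ideal and the residue field of $v$ are $\Oc_v$, $\mf_v$ and $k(v)$.
We write $v_1 \vee v_2$ for the finest common coarsening of $v_1$ and $v_2$; two non-trivial valuations are {\bf independent} if it is trivial.
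A valuation of $F$ is {\bf undecomposed} in an algebraic extension $E$ if it has only one prolongation to $E$.
For a valuation $w$ of $K^s$, the inertia and decomposition groups are $I_w \leq D_w \leq G_K$.
If $w'$ is a coarsening of $w$, then $I_{w'} \leq I_w \leq D_w \leq D_{w'}$.

A non-trivial valuation $v$ of $K$ is {\bf t-henselian} if, for every $e$, some non-trivial coarsening of $v$ is undecomposed in all separable extensions of $K$ of degree $\leq e$.\footnote{This is the valuation-theoretic form of the notion introduced by Prestel and Ziegler \cite{PZ78}. We use only the definition given here.}
If $v$ has a coarsening of rank one, this says exactly that this coarsening is henselian.
We call $K$ henselian resp. t-henselian if it has a non-trivial valuation of that kind.

Finally, we call $K$ {\bf degenerate} if both of the following hold:
\begin{itemize}
\item The absolute Galois group of $K(\sqrt{-1})$ is projective, i.e. has cohomological dimension $\leq 1$.
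\item The henselization of $K(\sqrt{-1})$ at every non-trivial valuation is separably closed.
\end{itemize}
Finite fields and PAC fields are degenerate.
A field is non-degenerate if its absolute Galois group is not virtually projective, and also if it has a discrete valuation.

\subsection{Main Results of the Paper}

The following two theorems are contained in Theorem \ref{thm:main}.

\begin{thm}
\label{thm:elastic}
Let $K$ be a non-degenerate field such that $G_K$ is not elastic.
Then $K$ is t-henselian.
If $K$ has finite transcendence degree over its prime field, then $K$ is henselian.
\end{thm}

Under a mild condition on the index we obtain a henselian valuation in all cases, and the subgroup only needs to be small.

\begin{thm}
\label{thm:small}
Let $K$ be a field and let $N \neq 1$ be a small normal subgroup of an open subgroup of $G_K$.
Assume that $q^\infty$ divides $[G_K:N]$ for some prime $q$.
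Then $K$ is henselian in each of the following cases:
\begin{itemize}
\item $K$ is non-degenerate.
\item $q^\infty$ also divides the order of $N$.
\end{itemize}
\end{thm}

The examples in the overview show that neither degenerate nor henselian fields can be left out of these statements.
We do not know whether ``t-henselian'' can always be improved to ``henselian'' in Theorem \ref{thm:elastic}.
A counterexample would have infinite transcendence degree, and every prime would divide the index of the normal subgroup to a finite power only.

As an application, we show that the absolute Galois group of a discretely valued field fails to be elastic if and only if the valuation is henselian of residue characteristic $0$ (Corollary \ref{cor:discrete}).
We also obtain a purely group-theoretical restriction on absolute Galois groups (Corollary \ref{cor:groups}).

\subsection{A Guide Through the Paper}

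In \S\ref{sec:invariant} we deal with a single cyclic extension of prime degree.
\begin{itemize}
\item In \S\ref{sec:valuations} we recall some valuation theory, and give a criterion for the values of a rational function to generate the ground field as a ring.
\item In \S\ref{sec:linear} we study the linear maps which preserve a symbol.
\item In \S\ref{sec:key} we combine the two to produce a valuation.
\end{itemize}

In \S\ref{sec:normal} we turn to absolute Galois groups.
\begin{itemize}
\item In \S\ref{sec:decomposition} and \S\ref{sec:cohomology} we collect the lemmas we need from decomposition theory and from Galois cohomology.
\item In \S\ref{sec:producing} we find a non-trivial decomposition group.
\item In \S\ref{sec:henselian} we pass from decomposition groups to henselian valuations.
\item In \S\ref{sec:main} we prove the main results.
\end{itemize}
The applications are in \S\ref{sec:applications}.

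\section{Invariant Power Classes}
\label{sec:invariant}

\subsection{Generalities on Valuations}
\label{sec:valuations}

We use the following standard facts, for which we refer to \cite{EP05}.

\begin{fact}
\label{fact:val}
Let $K$ be a field.
\begin{enumerate}
\item Let $v_1,\dots,v_n$ be non-trivial valuations of $K$.
If they are pairwise independent, then $K$ is dense in $\prod_i (K,v_i)$.
If they are pairwise incomparable, then $\bigcap_i \Oc_{v_i} \to \prod_i k(v_i)$ is surjective.
Distinct prolongations of one valuation to an algebraic extension are incomparable.
\item Let $v$ be a non-trivial valuation of $K$.
If $v$ has rank one, then $K$ is dense in its henselization.
If $v$ has no coarsening of rank one, then any finitely many elements of $K^\times$ are units for some non-trivial coarsening of $v$.
\item If $w_1,w_2$ are incomparable valuations of $K^s$, then $D_{w_1} \cap D_{w_2} \leq I_{w_1 \vee w_2}$.
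\item If $\sqrt{-1} \in K$, then $G_K$ and all the groups $D_w/I_w$ are torsion-free.
In general, a non-trivial finite subgroup of $G_K$ is its own normalizer.
\end{enumerate}
\end{fact}

Here (3) is F. K. Schmidt's theorem (\cite{EP05} Theorem 4.4.1), applied to the residue field at $w_1 \vee w_2$ of the fixed field of $D_{w_1} \cap D_{w_2}$, and (4) is Artin--Schreier theory.
We note a consequence of (2).
Let $w$ be a non-trivial valuation of $K^s$ with no coarsening of rank one, and let $1 \neq g \in G_K$.
Then
\begin{equation}
\label{eq:leave}
g \notin I_{w'} \ \text{ for some non-trivial coarsening } w' \text{ of } w.
\end{equation}
Indeed, pick $x$ with $gx \neq x$, and make $x$ and $gx-x$ units.

The second half of the next proof is a Weil restriction argument; compare Fehm \cite{Feh10} for a related statement about ample fields.

\begin{lem}
\label{lem:values}
Let $F$ be an infinite perfect field and let $E|F$ be a finite Galois extension in which every non-trivial valuation of $F$ splits completely.
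Let $\rho \in F(T)$ have a pole in $E \cup \{\infty\}$, and let $S$ be a cofinite subset of $F$ containing no pole of $\rho$.
Then $\rho(S)$ generates $F$ as a ring.
\end{lem}
\begin{proof}
In characteristic $p$ we can write $\rho = \rho_0^{p^k}$ with $\rho_0' \neq 0$, since $F$ is perfect, and it suffices to treat $\rho_0$.
So we assume that $\rho' \neq 0$.
Denote by $R$ the subring generated by $\rho(S)$.

Let $v$ be a non-trivial valuation of $E$.
We claim that $F$ is $v$-dense in $E$.
If $v$ has a coarsening of rank one, then $E$ lies in the corresponding henselization of $F$, and the claim follows from Fact \ref{fact:val}(2).
Otherwise, given $x,c \in E^\times$, choose a non-trivial coarsening $v'$ for which $x$ and $c$ are units.
The residue fields of $E$ and $F$ at $v'$ agree, so there is $t \in F$ with $x-t \in \mf_{v'} \subset c \cdot \mf_v$.
This proves the claim.

Letting $t \in S$ approach the given pole, we see that $R$ lies in no proper valuation ring of $F$.
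Hence $F$ is integral over $R$.
It follows that $R$ is a field and that $F|R$ is algebraic.
Moreover $R$ is infinite, since $\rho$ is non-constant.

Suppose that $R \neq F$.
Choose a finite extension $R_1 \neq R$ of $R$ inside $F$ which contains the coefficients of $\rho$.
Regard $R_1$ as an affine space over $R$, and $\rho$ as a rational self-map of this space.
Its differential at $t$ is multiplication by $\rho'(t)$, so this map is dominant.
As $S \cap R_1$ is Zariski dense, so is its image.
But this image lies in the line $R$, a contradiction.
\end{proof}

\subsection{Symbols and Linear Maps}
\label{sec:linear}

Throughout this subsection, $\ell$ is a prime, $F$ is an infinite field, and $E|F$ is a cyclic extension of prime degree $m$, with Galois group $\langle\sigma\rangle$, trace $\Tr$ and norm $\Nm$.
We allow $m = \ell$ and $m = \Char F$.
We assume that
\begin{equation}
\label{eq:trivial}
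\sigma x/x \in E^{\times \ell} \ \text{ for all } x \in E^\times.
\end{equation}
Fix $a \in F^\times$, and consider the homomorphism
\[ \chi : E^\times \rightarrow K_2^M(E)/\ell, \qquad \chi(x) = \{a,x\}. \]
We denote by $\Sc$ the set of all $g \in \GL_F(E)$ such that $\chi(gx)-\chi(x)$ is independent of $x \in E^\times$.
This is a subgroup of $\GL_F(E)$ which contains $E^\times$, acting by multiplication.
If $g \in \Sc$ and $g(1) = 1$, then $\chi \circ g = \chi$.
We study $\Sc$ through its transvections, as is customary for overgroups of a non-split torus (cf. \cite{Koi10}).

The polynomial $P(X) = \big((1-X)^m - 1 + X^m\big)/m$ has integer coefficients, and its linear term is $-X$.
So it is non-zero over $F$.
Multiplying $a$ by an element of $F^{\times\ell}$ does not change $\chi$, and so we assume from now on that $a^m \neq 1$ and $P(a) \neq 0$.
Put
\[ \lambda = P(a)/(1-a^m) \in F^\times. \]

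\begin{lem}
\label{lem:elements}
The following maps belong to $\Sc$:
\begin{enumerate}
\item $1-y\tau$, where $\tau \in \Gal(E|F)$, $y \in a \cdot E^{\times\ell}$ and $\Nm(y) \neq 1$.
\item $r_s : x \mapsto x + \lambda s^{-1}\Tr(sx)$, where $s \in E^\times$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $x \in E^\times$ and put $z = y \cdot \tau x/x$.
Then $z \neq 1$, since $\Nm(z) \neq 1$.
Hence $(1-y\tau)x = x(1-z)$ is non-zero, and $1-y\tau$ is invertible.
By \eqref{eq:trivial} one has $z \in a \cdot E^{\times\ell}$, so that $\chi(1-z) = \{z,1-z\} = 0$.
This proves (1).

In the group ring of $\langle\sigma\rangle$ over $\Z[X]$ one has
\[ \prod_\tau (1-X\tau) = (1-X^m) + P(X)\sum_\tau \tau, \]
as one checks by applying each complex character.
Setting $X = a$ and using (1), we find $(1-a^m) \cdot r_1 \in \Sc$.
Thus $r_1 \in \Sc$, and $r_s = s^{-1} r_1 s \in \Sc$ as well.
\end{proof}

Denote by $E_0$ the kernel of $\Tr$.
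For $n \in E_0$ put $\theta_n(x) = x+\Tr(nx)$.
Then $\theta_n(1) = 1$ and $\theta_n\theta_{n'} = \theta_{n+n'}$.
Therefore
\[ \Nc = \{ n \in E_0 \ : \ \theta_n \in \Sc \} \]
is an additive group.
Denote by $g^*$ the adjoint of $g$ with respect to the trace form.
If $g(1) = 1$, then $g^{-1}\theta_n g = \theta_{g^*n}$.
Consequently,
\begin{equation}
\label{eq:stable}
g^*\Nc = \Nc \ \text{ for all } g \in \Sc \text{ with } g(1) = 1.
\end{equation}

For $t \in E^\times$, put $y = a \cdot \sigma t/t$ and $z = y/(1-y)$.
Since $\Nm(y) = a^m \neq 1$, the map $g_t = (1-y)^{-1}(1-y\sigma)$ lies in $\Sc$.
It fixes $1$, and explicitly
\begin{equation}
\label{eq:gt}
g_t(x) = x+z(x-\sigma x), \qquad g_t^*(n) = n + zn - \sigma^{-1}(zn).
\end{equation}

\begin{lem}
\label{lem:transvection}
One has $\Nc \neq 0$.
\end{lem}
\begin{proof}
The eigenvectors of $\sigma$ lie in finitely many proper $F$-subspaces of $E$.
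So we can choose $t$ such that $y \notin F$, and then $z \notin F$.
By \eqref{eq:gt},
\[ g_t^{-1} r_1 g_t(x) = x + \lambda \Tr(g_t x) = r_1(x) + \lambda\Tr\big((z-\sigma^{-1}z)x\big). \]
Since $r_1(1) = 1+m\lambda \neq 0$, we deduce that $r_1^{-1}g_t^{-1}r_1g_t = \theta_n$, where
\[ n = \frac{\lambda}{1+m\lambda}\,(z-\sigma^{-1}z) \neq 0. \qedhere \]
\end{proof}

For $0 \neq n \in \Nc$, put $\Lambda_n = \{\mu \in F : \mu n \in \Nc\}$.
This is an additive group containing $1$.

\begin{lem}
\label{lem:multipliers}
There exist $0 \neq n \in \Nc$ and $\rho \in F(T)$ with a pole in $E \cup \{\infty\}$, such that $\rho(c)\Lambda_n \subset \Lambda_n$ for all but finitely many $c \in F$.
\end{lem}
\begin{proof}
Assume first that $m = 2$, and take any $0 \neq n \in \Nc$.
Then $\sigma n = -n$, and \eqref{eq:gt} gives
\[ g_t^*(n) = (1+\Tr z) \cdot n = \frac{1-\Nm(y)}{\Nm(1-y)} \cdot n. \]
By \eqref{eq:stable}, the group $\Lambda_n$ is stable under multiplication by the inverse of this scalar.
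Fix $\alpha \in E \smallsetminus F$ and take $t = c-\alpha$ with $c \in F$.
The inverse of the scalar is then $\rho(c)$, where
\[ \rho(T) = \frac{1}{1-a^2}\left(1+a^2 - a\,\frac{T-\sigma\alpha}{T-\alpha} - a\,\frac{T-\alpha}{T-\sigma\alpha}\right) \in F(T). \]
This function has a pole at $\alpha$.

Now assume that $m \geq 3$.
For $0 \neq s \in E_0$ one has $r_s(1) = 1$ and $r_s^*(n) = n + \lambda\Tr(n/s) \cdot s$.
Thus \eqref{eq:stable} shows that
\begin{equation}
\label{eq:move}
n \in \Nc, \ \ 0 \neq s \in E_0 \ \Longrightarrow \ \lambda \Tr(n/s) \cdot s \in \Nc.
\end{equation}
Take $0 \neq n \in \Nc$.
After extending scalars to $E$, the space $E_0$ becomes the hyperplane $s_1+\cdots+s_m = 0$ in $E^m$.
The function $s \mapsto \Tr(n/s)$ becomes $\sum_i n_i/s_i$, where the $n_i \neq 0$ are the conjugates of $n$.
As $m \geq 3$, the equations $s_i = 0$ define $m$ distinct hyperplanes of this space, and the function has a pole along each of them.
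In particular $\Tr(n/s) \neq 0$ for some $s \in E_0 \smallsetminus F$.
By \eqref{eq:move}, we may therefore assume that $n \notin F$.
Since the orthogonal of $E_0$ for the trace form is $F$, the linear form $s \mapsto \Tr(s/n)$ is then non-zero on $E_0$.

Apply \eqref{eq:move} twice, first with $s$ and then with $n$ in place of $s$.
We find that $\Lambda_n$ is stable under multiplication by
\[ \lambda^2 \cdot \Tr(n/s) \cdot \Tr(s/n) \]
for all $0 \neq s \in E_0$.
The linear factor cancels at most one of the $m$ poles, so this function of $s$ is non-constant.
Let $\rho$ be its restriction to an affine $F$-line in $E_0$ on which it is non-constant.
The denominator $s_1 \cdots s_m$ splits over $E$, so all poles of $\rho$ lie in $E \cup \{\infty\}$, as required.
\end{proof}

\subsection{Main Result}
\label{sec:key}

We can now produce a valuation.
No roots of unity are needed here, and no finiteness condition is imposed on $E^\times/\ell$.

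\begin{thm}
\label{thm:key}
Let $\ell$ be a prime, let $F$ be a field with $\Char F \neq \ell$, and let $E|F$ be a cyclic extension of prime degree.
Assume the following:
\begin{itemize}
\item $\Gal(E|F)$ acts trivially on $E^\times/\ell$.
\item There exist $a \in F^\times$ and $b \in E^\times$ such that $\{a,b\} \neq 0$ in $K_2^M(E)/\ell$.
\end{itemize}
Then some non-trivial valuation of $F$ is undecomposed in $E$.
\end{thm}
\begin{proof}
Passing to perfect closures changes neither Milnor K-theory modulo $\ell$ nor the sets of valuations, so we may assume that $F$ is perfect.
It is infinite, because $K_2^M$ of a finite field vanishes.
Suppose that the conclusion fails.
As the degree is prime, every non-trivial valuation of $F$ then splits completely in $E$.

Take $n$ and $\rho$ as in Lemma \ref{lem:multipliers}.
By Lemma \ref{lem:values}, the ring $\{c \in F : c\Lambda_n \subset \Lambda_n\}$ is all of $F$.
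Hence $\Lambda_n = F$, which means that
\[ \chi\big(x+\mu\Tr(nx)\big) = \chi(x) \ \text{ for all } x \in E^\times \text{ and } \mu \in F. \]
In particular, $\chi(x+1) = \chi(x)$ whenever $\Tr(nx) \neq 0$.
Taking $x = 1/(z-1)$, we see that $\chi$ vanishes on
\[ Z = \{ z \in E \smallsetminus \{0,1\} \ : \ \Tr(n/(z-1)) \neq 0 \}. \]
This is a non-empty Zariski open subset of the $F$-vector space $E$.
Since $F$ is infinite, $Z$ meets $bZ$.
Therefore $\chi(b) = 0$, a contradiction.
\end{proof}

\section{Small Normal Subgroups of Galois Groups}
\label{sec:normal}

\subsection{Decomposition Theory}
\label{sec:decomposition}

The three lemmas of this subsection are variations on F. K. Schmidt's argument; compare \cite{EP05} \S 4.4 and \cite{PZ78} \S 7.
We include proofs of the forms we need.
They use two remarks about a valued field $(F,v)$ and monic polynomials of degree $e > 1$.
First, by Krasner's lemma, being separable and irreducible over the henselization is an open condition on the coefficients.
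Second, a polynomial in $\Oc_v[X]$ which reduces to $X^{e-1}(X-1)$ has a root in the henselization.

\begin{lem}
\label{lem:dependent}
Let $v$ be a t-henselian valuation of a field $F$.
Let $v'$ be a non-trivial valuation of $F$ which is undecomposed in some finite separable extension $E \neq F$.
Then $v$ and $v'$ are dependent.
\end{lem}
\begin{proof}
Write $E = F[X]/(f)$ with $f$ monic of degree $e$.
After coarsening $v$, we may assume that $v$ is undecomposed in all separable extensions of degree $e$.
Suppose that $v$ and $v'$ are independent.
Choose a monic $h \in \Oc_v[X]$ of degree $e$ which is $v'$-close to $f$ and reduces to $X^{e-1}(X-1)$ at $v$.
Then $F[X]/(h)$ is a separable field extension of degree $e$ in which $v$ decomposes, a contradiction.
\end{proof}

\begin{lem}
\label{lem:descent}
Let $M|K$ be a Galois extension with $M \neq K^s$, and let $w$ be a non-trivial valuation of $K^s$.
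\begin{enumerate}
\item If $w|_M$ is henselian, then $K$ is henselian.
\item If $w|_M$ is t-henselian and has only finitely many conjugates over $K$, then $K$ is t-henselian.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We may assume that $G_K$ does not fix $w$.
The rings $\Oc_{w \vee gw}$, for $g \in G_K$ with $gw \neq w$, form a chain.
Their union $\Oc_{w^*}$ is the ring generated by all conjugates of $\Oc_w$, so $G_K$ fixes $w^*$.
Since $G_M$ is normal and fixes $w$, it fixes every $gw$.
By Fact \ref{fact:val}(3) it lies in the inertia group of every member of the chain.
As $\mf_{w^*}$ is the intersection of their maximal ideals, we get $G_M \leq I_{w^*}$.
Since $G_M \neq 1$, the valuation $w^*$ is non-trivial.

(2) The conjugates of $w|_M$ are t-henselian.
So each has a non-trivial coarsening which is undecomposed in some proper finite separable extension of $M$, and they are pairwise dependent by Lemma \ref{lem:dependent}.
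As there are finitely many, their finest common coarsening is non-trivial.
Thus, after coarsening $w$, we may assume that $w|_K$ is undecomposed in $M$.
Given $e$, choose a non-trivial coarsening $w'$ of $w$ such that $w'|_M$ is undecomposed in all separable extensions of degree $\leq e$.
If $K'|K$ is separable of degree $\leq e$, then $w'|_K$ is undecomposed in $K'M$, and hence in $K'$.
\end{proof}

\begin{lem}
\label{lem:orbit}
Let $N = G_L$ be a small normal subgroup of $G_K$, and let $w$ be a non-trivial valuation of $K^s$ with $D_w \cap N \neq 1$.
Then $D_{w'}N$ is open in $G_K$ for some non-trivial coarsening $w'$ of $w$.
\end{lem}
\begin{proof}
By \eqref{eq:leave}, after coarsening $w$ we are in one of two cases.
Either $w$ has rank one, or the residue field of $w|_L$ is not separably closed.
In the first case the henselization of $L$ has a separable extension of some degree $e > 1$, and in the second case the residue field does.
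The same then holds, with the same $e$, for every conjugate of $w|_L$ over $K$.

Suppose that $D_wN$ has infinite index.
Then there are infinitely many conjugates $v_1,v_2,\dots$ of $w|_L$.
They are pairwise incomparable, and in the first case pairwise independent.
By Fact \ref{fact:val}(1),(2), for each $j$ there is a monic $h_j \in L[X]$ of degree $e$ which is separable and irreducible over the henselization at $v_j$, and which reduces to $X^{e-1}(X-1)$ at $v_1,\dots,v_{j-1}$.
In the field $L[X]/(h_j)$ the valuation $v_j$ is undecomposed, while $v_1,\dots,v_{j-1}$ decompose.
So these extensions of degree $e$ are pairwise non-isomorphic, which is impossible as $N$ is small.
\end{proof}

\subsection{Galois Cohomology}
\label{sec:cohomology}

In this subsection $q$ is any prime, possibly the characteristic, and {\bf all fields contain $\sqrt{-1}$}.
If $E|F$ is cyclic of degree $q^n > 1$, then the kernel of $\res : H^1_q(F) \to H^1_q(E)$ has order $q$.
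We call $E|F$ {\bf admissible} if $n = 1$, or if $E$ lies in a $\Z_q$-extension of $F$.

\begin{lem}
\label{lem:cor}
If $E|F$ is admissible, then the kernel of $\res : H^1_q(F) \to H^1_q(E)$ is contained in the image of $\cores : H^1_q(E) \to H^1_q(F)$.
\end{lem}
\begin{proof}
The corestriction $H^1(q^n\Z_q,\Z/q) \to H^1(\Z_q,\Z/q)$ is dual to the transfer $x \mapsto q^nx$, so it is an isomorphism.
This settles the case of a $\Z_q$-extension.

Let $n = 1$, and let $u$ generate the kernel.
If $q = \Char F$, then $\cores$ is induced by the trace and is surjective.
If $q \neq \Char F$ and $\mu_q \subset F$, then $u$ is the Kummer class of some $c$ with $E = F(\sqrt[q]{c})$.
The norm of $\sqrt[q]{c}$ is $\pm c$, and $-1$ is a $q$-th power, so $u$ is a corestriction.
For general $F$ with $q \neq \Char F$, apply this over $F(\mu_q)$ and corestrict to $F$, noting that $[F(\mu_q):F]$ is prime to $q$.
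\end{proof}

\begin{lem}
\label{lem:shrink}
Let $L|K$ be a Galois extension such that $G_L$ is small.
\begin{enumerate}
\item For every finite separable $L_1|L$ there is a finite extension $K_1|K$ such that $L_1 = K_1L$ and $H^1_q(K_1) \to H^1_q(L_1)$ is surjective.
\item Every subgroup of $\Gal(L|K)$ whose order is divisible by $q^\infty$ contains a copy of $\Z_q$.
\end{enumerate}
\end{lem}
\begin{proof}
The group $H^1_q(L_1)$ is finite, and it is the direct limit of the $H^1_q(K_1)$ over the finite subextensions $K_1|K$ of $L_1|K$.
This gives (1).

Take $L_1 = L$ in (1).
If $K_1 \subset F \subset L$ and $[L:F] = q$, then $\res : H^1_q(F) \to H^1_q(L)$ is surjective.
As $\cores \circ \res = q = 0$, we get $\cores = 0$, which contradicts Lemma \ref{lem:cor}.
Hence the open subgroup $\Gal(L|K_1)$ has no element of order $q$.
It meets every infinite pro-$q$ subgroup of $\Gal(L|K)$ non-trivially, and (2) follows.
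\end{proof}

In (1), restriction identifies $\Gal(L_1|K_1)$ with an open subgroup of $\Gal(L|K)$.
We use this below without further mention.

\begin{lem}
\label{lem:tower}
Let $L|K$ be a Galois extension such that $G_L$ is small.
Assume that $q$ divides the order of $G_L$ and that $q^\infty$ divides $[L:K]$.
Then $q \neq \Char K$.
If $\mu_q \subset K$, then $\cd_q G_K \geq 2$, and there are fields $K \subset F \subset E \subset K^s$ which satisfy the assumptions of Theorem \ref{thm:key} with $\ell = q$.
\end{lem}
\begin{proof}
Choose a finite separable $L_1|L$ with $H^1_q(L_1) \neq 0$.
By Lemma \ref{lem:shrink} there is a field $F \supset K$ such that $\Gal(L_1|F) \cong \Z_q$ and $H^1_q(F) \to H^1_q(L_1)$ is surjective.
Denote by $F_n$ the layer of degree $q^n$, and by $u_n \in H^1_q(F_n)$ a class which defines $F_{n+1}$.
Since $u_n$ generates the kernel of the restriction to $L_1$, one has
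\[ H^1_q(F_n) = \langle u_n \rangle + \res H^1_q(F). \]
Put $E = F_1$.
Then $\Gal(E|F)$ acts trivially on $H^1_q(E)$; it fixes $u_1$ because $\Gal(L_1|F)$ is abelian.
Moreover, the image of $\cores : H^1_q(F_2) \to H^1_q(E)$ is $\langle u_1 \rangle$, which is a proper subgroup as $H^1_q(L_1) \neq 0$.
In characteristic $q$ this map would be surjective, so $q \neq \Char K$.

If $\mu_q \subset K$, write $F_2 = E(\sqrt[q]{b})$ and choose $a \in F^\times$ which is not a $q$-th power in $L_1$.
The class of $a$ in $H^1_q(E)$ is not in $\langle u_1\rangle$, so $a$ is not a norm from $F_2$ to $E$.
Hence $(a) \cup (b) \neq 0$ in $H^2_q(E)$, and therefore $\{a,b\} \neq 0$ in $K_2^M(E)/q$.
\end{proof}

The next lemma is the source of henselianity.
It finds a free $(\Z/q)[\Gal(E|F)]$-submodule of $H^1_q(E)$ by means of norms, as in the work of Min\'a\v{c} and Swallow \cite{MS03}.

\begin{lem}
\label{lem:growth}
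Let $E|F$ be admissible of degree $q^n$.
Let $v_1,v_2$ be non-trivial valuations of $E$ which are both fixed by $\Gal(E|F)$.
Assume one of the following:
\begin{enumerate}
\item $v_1$ and $v_2$ are independent.
\item $v_1$ and $v_2$ are incomparable, $q$ is a unit for both, $\mu_q \subset E$, and $v_1(E^\times)$ is $q$-divisible.
\end{enumerate}
Then $\dim H^1_q(E) \geq q^n$.
\end{lem}
\begin{proof}
Let $u$ generate the kernel of $\res : H^1_q(F) \to H^1_q(E)$, and write $u = \cores z$ by Lemma \ref{lem:cor}.
We first find $z' \in H^1_q(E)$ which agrees with $z$ over the henselization at $v_1$ and vanishes over the henselization at $v_2$.

In case (2), $z$ is the Kummer class of a $v_1$-unit $x$.
By Fact \ref{fact:val}(1) there is $x'$ with $x' \equiv x \bmod \mf_{v_1}$ and $x' \equiv 1 \bmod \mf_{v_2}$, and we take its class.

In case (1) with $q = \Char E$, the class $z$ is the Artin--Schreier class of some $x \in E$.
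We take the class of an element $x'$ with $x'-x \in \mf_{v_1}$ and $x' \in \mf_{v_2}$.

In case (1) with $q \neq \Char E$, put $E' = E(\mu_q)$ and $d = [E':E]$.
Over $E'$, the class $z$ becomes the Kummer class of some $x$.
Every prolongation of $v_1$ to $E'$ is independent of every prolongation of $v_2$, and dependent valuations define the same topology.
So there is $x' \in E'^\times$ such that $x'/x$ is close to $1$ at all prolongations of $v_1$, and $x'$ is close to $1$ at all prolongations of $v_2$.
Elements close enough to $1$ are $q$-th powers in the henselization.
By the double coset formula, $z' = d^{-1}\cores_{E'|E}(x')$ is as required.

Since $v_i|_F$ is undecomposed in $E$, the class $u$ remains non-zero over the henselization of $F$ at $v_i$, and $\cores$ commutes with passage to the henselizations.
Thus $\cores z'$ equals $u \neq 0$ locally at $v_1$, and equals $0 \neq u$ locally at $v_2$.
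It follows that $\cores z' \notin \langle u \rangle$.
If $\sigma$ generates $\Gal(E|F)$, we conclude that
\[ (\sigma-1)^{q^n-1}z' = \sum_{i=0}^{q^n-1} \sigma^i z' = \res\cores z' \neq 0. \]
As $\sigma-1$ is nilpotent, the $q^n$ classes $(\sigma-1)^iz'$ with $0 \leq i < q^n$ are linearly independent.
\end{proof}

\subsection{Producing a Decomposition Group}
\label{sec:producing}

In this subsection and the next, $K$ is a field containing $\sqrt{-1}$, and $N = G_L$ is a non-trivial small normal subgroup of infinite index in $G_K$.
Since $G_K$ is torsion-free, $N$ is infinite.
For the same reason, Serre's theorem \cite{Ser65} shows that $\cd_\ell U = \cd_\ell G_K$ for every open subgroup $U$ and every prime $\ell$.
We also use the Merkurjev--Suslin theorem \cite{MS82}: if $\ell \neq \Char F$ and $\mu_\ell \subset F$, then $K_2^M(F)/\ell \cong H^2_\ell(F)$.

\begin{prop}
\label{prop:existence}
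If $\cd G_K \geq 2$, then $D_w \neq 1$ for some non-trivial valuation $w$ of $K^s$.
\end{prop}
\begin{proof}
Choose a prime $\ell$ with $\cd_\ell G_K \geq 2$; then $\ell \neq \Char K$.
Replacing $K$ and $L$ by $K(\mu_\ell)$ and $L(\mu_\ell)$, we may assume that $\mu_\ell \subset K$.
It suffices to find fields $K \subset F \subset E \subset K^s$ as in Theorem \ref{thm:key}.
Indeed, if $w$ prolongs a valuation of $F$ which is undecomposed in $E$, then $D_w \cap G_F$ maps onto $\Gal(E|F)$.
There are three cases.

\smallskip\noindent
{\bf Case 1:} $\ell$ divides the order of $N$ and $\ell^\infty$ divides $[L:K]$.
This is Lemma \ref{lem:tower}.

\smallskip\noindent
{\bf Case 2:} $\ell^\infty$ does not divide $[L:K]$.
After a finite extension of $K$ inside $L$, we may assume that $[L:K]$ is prime to $\ell$.
Then $N$ contains an $\ell$-Sylow subgroup $\Sigma$ of $G_K$.
Since $H^2(\Sigma,\Z/\ell) \neq 0$, there is a finite separable $L_1|L$ with $H^2_\ell(L_1) \neq 0$.
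Take $K_1$ as in Lemma \ref{lem:shrink}(1), with $q = \ell$.
Then there are $a,b \in K_1^\times$ such that $\{a,b\} \neq 0$ in $K_2^M(L_1)/\ell$.
As $L_1|K_1$ is a non-trivial Galois extension, we can choose $K_1 \subset F \subset E \subset L_1$ with $E|F$ cyclic of prime degree.
The map $E^\times/\ell \to L_1^\times/\ell$ is injective, because $[L_1:E]$ is prime to $\ell$.
Hence $K_1^\times \to E^\times/\ell$ is surjective, and $\Gal(E|F)$ acts trivially on $E^\times/\ell$.
Clearly $\{a,b\} \neq 0$ in $K_2^M(E)/\ell$.

\smallskip\noindent
{\bf Case 3:} $\ell$ does not divide the order of $N$.
Choose an open normal subgroup $U$ of $G_K$ which does not contain $N$, and an $\ell$-Sylow subgroup $\Sigma$ of $U$.
Put $N_2 = N \cap U$, and let $N_1/N_2$ be a subgroup of prime order in $N/N_2$.
Since $[N,U] \leq N_2$, the group $\Sigma$ normalizes $N_1$.
Define $F$ and $E$ by $G_F = N_1\Sigma$ and $G_E = N_2\Sigma = G_F \cap U$.
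Then $E|F$ is cyclic of prime degree.
As the orders of $N_1$ and $N_2$ are prime to $\ell$, restriction gives isomorphisms
\[ H^i_\ell(F) \cong H^i_\ell(E) \cong H^i(\Sigma,\Z/\ell). \]
For $i = 1$ this shows that $F^\times \to E^\times/\ell$ is surjective.
For $i = 2$ it shows that $K_2^M(E)/\ell \neq 0$.
Both assumptions of Theorem \ref{thm:key} follow.
\end{proof}

\subsection{Henselianity}
\label{sec:henselian}

Let $w$ be a non-trivial valuation of $K^s$, and denote by $\Delta_w = D_wN/N$ its decomposition group in $\Gal(L|K)$.

Both propositions below use the following construction.
Let $U$ be an open normal subgroup of $G_K$, put $N_1 = N \cap U$, and denote by $L_1$ the fixed field of $N_1$.
Every finite separable extension of $L$ lies in such an $L_1$.
Given $g \in N$, put
\[ v_1 = w|_{L_1}, \qquad v_2 = (gw)|_{L_1}. \]
Denote by $\Delta_1$ the image of $D_w \cap U$ in $\Gal(L_1|K)$.
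It maps isomorphically onto an open subgroup of $\Delta_w$.
It fixes $v_1$, and it commutes with $g|_{L_1}$ because $[N,U] \leq N_1$.
Hence {\bf $\Delta_1$ fixes both $v_1$ and $v_2$}.

If $F$ is the fixed field of a copy of $\Z_q$ in $\Delta_1$, and $F_n$ is the layer of degree $q^n$ of $L_1|F$, then the inflation-restriction sequence gives
\begin{equation}
\label{eq:bound}
\dim H^1_q(F_n) \leq 1+\dim H^1_q(L_1) < \infty \ \text{ for all } n.
\end{equation}

\begin{prop}
\label{prop:t-henselian}
Assume that $\Delta_w$ contains a copy of $\Z_q$ for some prime $q$, or that $\Delta_w$ is infinite and $N$ is finitely generated.
Then $w|_L$ is t-henselian.
\end{prop}
\begin{proof}
It suffices to show that $v_1$ and $v_2$ are dependent, for all choices of $U$ and $g$.
Indeed, the finitely many prolongations of $w|_L$ to $L_1$ then have a non-trivial common coarsening, whose restriction to $L$ is undecomposed in $L_1$.
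And since $N$ is small, $L_1$ can be chosen to contain all separable extensions of $L$ of degree $\leq e$, for any given $e$.
So suppose that $v_1$ and $v_2$ are independent.

Assume first that $\Delta_w$, and hence $\Delta_1$, contains a copy of $\Z_q$.
Take $F$ and $F_n$ as above.
Every coarsening of $v_1|_{F_n}$ is undecomposed in $L_1$.
So a non-trivial common coarsening of $v_1|_{F_n}$ and $v_2|_{F_n}$ would prolong to one of $v_1$ and $v_2$.
Thus $v_1|_{F_n}$ and $v_2|_{F_n}$ are independent.
Lemma \ref{lem:growth} gives $\dim H^1_q(F_n) \geq q^n$ for all $n \geq 1$, which contradicts \eqref{eq:bound}.

Otherwise, all Sylow subgroups of $\Delta_w$ are finite by Lemma \ref{lem:shrink}(2).
As $\Delta_1$ is infinite, it has elements of arbitrarily large prime order $q$.
Lemma \ref{lem:growth}, applied to $L_1$ over the fixed field of such an element, gives $\dim H^1_q(L_1) \geq q$.
This is impossible once $q$ exceeds the number of generators of $N_1$.
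\end{proof}

\begin{prop}
\label{prop:henselian}
If $\Delta_w$ contains a copy of $\Z_q$ for some prime $q$, then $K$ is henselian.
\end{prop}
\begin{proof}
If $q \neq \Char K$, we may assume that $\mu_q \subset K$, by Lemma \ref{lem:descent}(1).
By the same lemma, it suffices to show that $N$ fixes a non-trivial coarsening of $w$.
If $w$ has a coarsening of rank one, this is Proposition \ref{prop:t-henselian}.
So assume that it has none.
Lift the given copy of $\Z_q$ to a subgroup $Q \cong \Z_q$ of $D_w$, and denote by $M$ the fixed field of $NQ$.
We replace $w$ by a non-trivial coarsening, chosen as follows.

\begin{itemize}
\item If $q \neq \Char K$, note that $M^\times/q$ is finite.
By Fact \ref{fact:val}(2) we arrange that $q$ and a set of representatives of $M^\times/q$ are units.
Then the value group of $M$ is $q$-divisible, and so is that of every finite extension of $M$.
\item If $q = \Char K$, we arrange by \eqref{eq:leave} that $Q \not\leq I_w$.
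Then $Q \cap I_w = 1$, because $D_w/I_w$ is torsion-free.
\end{itemize}

We claim that $N$ now fixes $w$.
Suppose that $gw \neq w$ for some $g \in N$, and choose $U$ such that $v_1 \neq v_2$.
Put $Q_1 = Q \cap U$ and denote by $F$ the fixed field of $N_1Q_1$.
Then $F|M$ is finite, and $L_1|F$ is a $\Z_q$-extension whose Galois group fixes $v_1$ and $v_2$.

Let $q \neq \Char K$.
The restrictions of $v_1$ and $v_2$ to $F_n$ are undecomposed in $L_1$, so they are distinct.
Both prolong $w|_M$, so they are incomparable.
Lemma \ref{lem:growth}(2) now contradicts \eqref{eq:bound}.

Let $q = \Char K$.
By Lemma \ref{lem:tower}, the order of $N$ is prime to $q$.
Thus $Q_1$ is a $q$-Sylow subgroup of $G_F = N_1Q_1$.
Since $v_2$ is fixed by $\Gal(L_1|F)$, the group $D_{gw} \cap G_F$ maps onto $G_F/N_1$.
So it contains a $q$-Sylow subgroup of $G_F$, which has the form $h^{-1}Q_1h$ with $h \in N_1$.
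Then $Q_1$ fixes $w_2 = hgw$.
This conjugate of $w$ restricts to $v_2 \neq v_1$, so it is incomparable with $w$.
By Fact \ref{fact:val}(3) we obtain $Q_1 \leq I_{w \vee w_2} \leq I_w$, a contradiction.
\end{proof}

\subsection{Main Results}
\label{sec:main}

We now drop the standing assumptions and combine the three propositions.

\begin{thm}
\label{thm:main}
Let $K$ be a field.
Let $N \neq 1$ be a small subgroup of infinite index in $G_K$ which is normal in an open subgroup, and let $q$ be a prime.
Then the following hold:
\begin{enumerate}
\item If $q^\infty$ divides both the order and the index of $N$, then $K$ is non-degenerate.
\item If $K$ is non-degenerate and $q^\infty$ divides the index of $N$, then $K$ is henselian.
\item If $K$ is non-degenerate and $N$ is finitely generated, then $K$ is t-henselian.
It is henselian if it has finite transcendence degree over its prime field.
\end{enumerate}
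\end{thm}
\begin{proof}
By Fact \ref{fact:val}(4), the group $N$ is infinite.
Choose a finite Galois extension $K'|K$ such that $G_{K'}$ normalizes $N$, $\sqrt{-1} \in K'$, and $\mu_q \subset K'$ if $q \neq \Char K$.
The assumptions on $N$ are inherited by $N \cap G_{K'}$.
Also, $K'$ is degenerate if and only if $K$ is.
This follows from Serre's theorem, together with the fact that a non-trivial subgroup of the torsion-free group $G_{K(\sqrt{-1})}$ meets $G_{K'}$ non-trivially.
By Lemma \ref{lem:descent} we may therefore replace $K$ by $K'$.
Now $N = G_L$ is normal in $G_K$, and we are in the setting of \S\ref{sec:producing}.
Assertion (1) follows from Lemma \ref{lem:tower}.

Assume that $K$ is non-degenerate.
Then there is a non-trivial valuation $w$ of $K^s$ with $D_w \neq 1$, either by definition or by Proposition \ref{prop:existence}.
If $D_w \cap N = 1$, then $\Delta_w \cong D_w$ is non-trivial and torsion-free.
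So it contains a copy of $\Z_r$ for some prime $r$, and $K$ is henselian by Proposition \ref{prop:henselian}.
Otherwise, by Lemma \ref{lem:orbit}, we may assume that $\Delta_w$ is open in $\Gal(L|K)$.

In the situation of (2), the group $\Delta_w$ then contains a copy of $\Z_q$ by Lemma \ref{lem:shrink}(2), and Proposition \ref{prop:henselian} applies.
In the situation of (3), $\Delta_w$ is infinite, so $w|_L$ is t-henselian by Proposition \ref{prop:t-henselian}.
It has only finitely many conjugates over $K$, and so $K$ is t-henselian by Lemma \ref{lem:descent}(2).
Finally, in finite transcendence degree every non-trivial valuation has finite rank, and hence has a coarsening of rank one.
\end{proof}

\section{Applications}
\label{sec:applications}

\subsection{Discretely Valued Fields}

Minamide and Tsujimura \cite{MT22} prove that a henselian discretely valued field of positive residue characteristic has an elastic absolute Galois group.
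Together with Theorem \ref{thm:elastic}, this gives a complete answer for discretely valued fields.

\begin{cor}
\label{cor:discrete}
Let $v$ be a valuation of $K$ with value group $\Z$.
The following are equivalent:
\begin{enumerate}
\item $G_K$ is not elastic.
\item $v$ is henselian and $\Char k(v) = 0$.
\end{enumerate}
In particular, $G_K$ is elastic if $K$ is a subfield of a finitely generated extension of $\Q_p$, or of the fraction field of a Noetherian local domain of mixed characteristic.
\end{cor}
\begin{proof}
Assume (2).
The inertia group is isomorphic to $\widehat\Z$, and its $2$-Sylow subgroup is a normal subgroup of infinite index in $G_K$.

Assume (1).
As $K$ is non-degenerate, it has a t-henselian valuation $v'$ by Theorem \ref{thm:elastic}.
The valuation $v$ is undecomposed in $K(\sqrt[r]{\pi})$, where $\pi$ is a uniformizer and $r \neq \Char K$ is a prime.
By Lemma \ref{lem:dependent}, $v$ and $v'$ are dependent.
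So $v$ is the coarsening of $v'$ of rank one, and it is henselian.
By the theorem of Minamide and Tsujimura, $\Char k(v) = 0$.

Each of the ambient fields in the last assertion has a discrete valuation of residue characteristic $p > 0$.
Its restriction to $K$ is non-trivial, since $p$ has positive value.
\end{proof}

The argument recalled at the start of the paper (cf. \cite{Moc12}, \cite{MT22}) now applies over many more base fields.

\begin{cor}
\label{cor:pi1}
For $i = 1,2$, let $K_i$ be a field of characteristic $0$ such that $G_{K_i}$ is not finitely generated, and let $X_i$ be a smooth geometrically connected variety over $K_i$.
Assume that each $K_i$ satisfies one of the following:
\begin{itemize}
\item $K_i$ is neither degenerate nor t-henselian.
\item $K_i$ has a discrete valuation of positive residue characteristic.
\end{itemize}
Then every isomorphism $\pi_1(X_1) \to \pi_1(X_2)$ of profinite groups identifies the two geometric fundamental groups.
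\end{cor}
\begin{proof}
The geometric fundamental group of $X_1$ is finitely generated, so its image in $G_{K_2}$ is a finitely generated normal subgroup.
It is not open, as $G_{K_2}$ is not finitely generated.
By Theorem \ref{thm:elastic} or Corollary \ref{cor:discrete}, it is trivial.
The same applies to the inverse isomorphism.
\end{proof}

\subsection{The Structure of Absolute Galois Groups}

Every field $K$ has a canonical henselian valuation $v_K$, which may be trivial.
Its residue field is either separably closed or not henselian (\cite{EP05} \S 4.4).
Denote by $I_K$ its inertia group, so that $G_K/I_K = G_{k(v_K)}$.
Passing to this residue field, we obtain a statement which holds for all fields.

\begin{cor}
\label{cor:residue}
Let $K$ be any field and let $N$ be a small normal subgroup of $G_K$.
Then at least one of the following holds:
\begin{enumerate}
\item $N \leq I_K$.
\item $[G_K : NI_K]$ is not divisible by $q^\infty$ for any prime $q$.
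\item $k(v_K)$ is degenerate; in particular, $G_K/I_K$ is virtually projective.
\end{enumerate}
If $N$ is finitely generated and $K$ has finite transcendence degree over its prime field, then (2) can be replaced by the statement that $NI_K$ is open.
\end{cor}
\begin{proof}
If (3) fails, then $k(v_K)$ is non-degenerate and not henselian.
Apply Theorems \ref{thm:elastic} and \ref{thm:small} to the image of $N$ in $G_{k(v_K)}$.
\end{proof}

\begin{cor}
\label{cor:groups}
Let $G$ be a profinite group which has no non-trivial normal pro-$p$ subgroup for any prime $p$.
Let $N \neq 1$ be a small normal subgroup whose index is divisible by $q^\infty$ for some prime $q$.
If $G$ is not virtually projective, or if $q^\infty$ divides the order of $N$, then $G$ is not an absolute Galois group.
\end{cor}
\begin{proof}
Suppose that $G = G_K$.
The wild inertia group of $v_K$ is trivial or a normal pro-$p$ subgroup, so it is trivial.
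Then $I_K$ is abelian, and its Sylow subgroups are normal in $G$.
Hence $I_K = 1$.
Thus $G$ is the absolute Galois group of the non-henselian field $k(v_K)$, which contradicts Theorem \ref{thm:small}.
\end{proof}

\begin{example}
Let $\Phi$ be a free profinite group of finite rank $\geq 2$, and let $G$ be an extension of $\Gamma$ by $\Phi$.
Assume that $\Gamma$ has an infinite Sylow subgroup and that $\Gamma \to \Out(\Phi)$ is injective.
A normal pro-$p$ subgroup of $G$ meets $\Phi$ trivially, since $\Phi$ has no non-trivial normal pro-$p$ subgroup.
So it centralizes $\Phi$, and is therefore trivial.
By Corollary \ref{cor:groups}, $G$ is not the absolute Galois group of any field.
\end{example}

\end{document}
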